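# Sharp Bounds on Particle–Particle Ladders in Two Dimensional Fermion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz proved that, for a Fermi curve with degree of asymmetry $n$, each bubble of a particle–particle ladder of scale $j$ gains a factor $\mathfrak l^{1/n}$, where $\mathfrak l$ is the length of the sectors. We find the optimal bound for this class of curves, in the same norm and under the same hypotheses, for every number of bubbles and every admissible $\mathfrak l$. All but at most two bubbles gain the smaller factor $M^{-j/n}$. From four bubbles on, all of them do, unless two different antipodal pairs of maximal contact have the same total momentum. We also identify the gain per bubble in long ladders for every strictly convex Fermi curve, with no asymmetry hypothesis.

### Table of Contents

- §I Introduction
- §II Bounds on Ladders
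- §III Ladders and Concurrent Momenta
- §IV Pairs of Momenta with a Given Sum
- §V Counting Concurrent Momenta
- §VI Lower Bounds
- Appendix A: Exceptional Fermi Curves
- References
- Notation

## I. Introduction

In the multiscale analysis of a two dimensional Fermi gas, the momenta at distance about $\Lambda=M^{-j}$ from the Fermi curve $F$ are divided into sectors of length $\mathfrak l$, with $\Lambda\lesssim\mathfrak l\lesssim\Lambda^{1/2}$. Sectors go back to [FMRT]. Sector counting lemmas for convex curves are proven in [BGM], [FKTo4] and [W].

By power counting, a ladder with $\ell$ bubbles is of order one at every scale. Theorem XXII.8 of [FKTo4] shows that, for strongly asymmetric $F$, a particle–particle ladder is smaller than this by a factor $\mathfrak l^{\ell/n}$. That estimate excludes the Cooper instability in the construction of a Fermi liquid in [FKTf]. To our knowledge it has not been improved. The counting lemmas of [BGM] and [W] concern the sectors at a single vertex.

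At fixed total momentum, volume estimates of the kind used in [FKLT] and [FST] give the better factor $\Lambda^{1/n}$ per bubble. The renormalization group, however, uses $L^1$ norms in position space, in which the total momentum ranges over a region of diameter $\mathfrak l$. We decide when the bound $\Lambda^{\ell/n}$ survives in these norms, and find what replaces it when it does not (Theorems II.3 and II.4).

As in [FKTo4], the dispersion relation $e(k)$, $k\in\mathbb R^2$, is $r+3$ times differentiable, with $r\ge2$, and has nonzero gradient on $F=\{e=0\}$. The curve $F$ is strictly convex with nowhere vanishing curvature. We write $a(k)$ for the antipode of $k\in F$, the other point of $F$ with parallel tangent.

**Definition I.1** Near $k$, write $F$ as the graph of a function $\varphi_k$ over its oriented tangent, in the direction of the inward normal. Let $m(k)$ be the least $m$ with $\varphi_k^{(m)}(0)\ne\varphi_{a(k)}^{(m)}(0)$.

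i) $F$ is *strongly asymmetric* if $n=\max_k m(k)$ exists and is at most $r$. Then $n$ is the least admissible value of the constant $n_0$ in [FKTo4, Definition XVIII.3].

ii) A strongly asymmetric $F$ is *exceptional* if there are $k\in F$ and $\tilde k\in F\setminus\{k,a(k)\}$ with
$$m(k)=m(\tilde k)=n,\qquad k+a(k)=\tilde k+a(\tilde k).$$

**Definition I.2** With $|\cdot|$ denoting arc length, set
$$E(q,\varepsilon)=\{k\in F\mid \operatorname{dist}(q-k,F)\le\varepsilon\},\qquad A(\varepsilon)=\sup_{q\in\mathbb R^2}|E(q,\varepsilon)|.$$

**Remark I.3** i) The difference of the curvatures at $k$ and $a(k)$ changes sign along $F$. Hence $n\ge3$.

ii) Covering a disk by smaller disks gives $A(2\varepsilon)\le{\rm const}\,A(\varepsilon)$.

iii) For strongly asymmetric $F$, $A(\varepsilon)$ is of order $\varepsilon^{1/n}$. The upper bound is (IV.3) below. For the lower bound take $q=k+a(k)$ with $m(k)=n$.

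The proof in [FKTo4] counts sectors one bubble at a time. We fix the momentum of one line in every bubble and use the fact that all bubbles carry the same total momentum. This leads to the problem of measuring the tuples of translates of $F$ that nearly pass through a common point.

Putting all decay operators on a tree of lines of scale $j$ is the method of [FKTo3, Appendix D]. Lemma III.2 is a local version of the familiar $L^2$ estimate for transversal wave packets. The lower bounds use Khintchine's inequality.

## II. Bounds on Ladders

Fix $j\ge2$ and a sectorization $\Sigma$ of scale $j$ and length $M^{-(j-3/2)}\le\mathfrak l\le M^{-(j-1)/2}$. In particular
$$\Lambda\le\mathfrak l,\qquad \mathfrak l^2\le M\Lambda .$$
Each extended sector $\tilde s$ lies in a box of dimensions ${\rm const}\,(\Lambda\times\Lambda\times\mathfrak l)$ in the space of momenta $p=(k_0,k)$. The associated partition of unity is denoted $\chi_s$.

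The symbols $\lesssim$ and $\asymp$ hide constants that may depend on $e$, $M$ and the number of derivatives tracked, but not on $j$, $\Sigma$, $\ell$ or the kernels. **In estimates for $\ell$ bubbles they hide a factor ${\rm const}^\ell$.**

**Definition II.1** A *rung* is a translation invariant four–legged kernel $f\in\check{\mathcal F}_{4;\Sigma}$, in the sense of [FKTo3, §XVI]. Each leg has a spin and a creation/annihilation index. It also has either a momentum, or a position $x\in\mathbb R^3$ and a sector $s$. In the second case the Fourier transform in $x$ is supported in $\tilde s$. The rung is of *particle–particle type* if it vanishes unless the creation/annihilation indices are $(0,0,1,1)$.

Let $T_i$ be multiplication by the position of leg $i$, or its Fourier transform if leg $i$ has a momentum. A *dd–operator* of order $\delta\in\mathbb N_0^3$ is a product of components of differences $T_i-T_{i'}$, with $\delta_\alpha$ factors in direction $\alpha$. Define the formal power series
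$$\|f\|=\sum_\delta\frac{\mathbf t^\delta}{\delta!}\ \sup_{\rm labels}\ \max_{{\rm D}\text{ of order }\delta}\ \int|{\rm D}f| .$$
The integral is over all positions but one. The labels are the types of the legs, their discrete indices, their sectors and their momenta. Inequalities between series are coefficientwise.

Three legs determine the sector of the fourth up to boundedly many choices. So $\|f\|$ agrees, up to a constant, with the norm $|f\tilde{|}_{3,\Sigma}$ of [FKTo4].

We keep the hypotheses of [FKTo4, Theorem XXII.8] on the propagators. Let $u,v\in\mathcal F_0(2;\Sigma)$ be antisymmetric, spin independent and particle number conserving. Assume that
$$|\check u|,|\check v|\le\tfrac12|ik_0-e(k)|,\qquad |u|_{1,\Sigma}\le\tfrac12X,\qquad M^jX_{\mathbf 0}\le\min\{\tau_1,\tau_2\},$$
with the constants $\tau_1,\tau_2$ of that theorem. With the scale functions of [FKTo2, Definition VIII.1], set
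$$C=\frac{\nu^{(j)}}{ik_0-e-\check u},\qquad D=\frac{\nu^{(\ge j+1)}}{ik_0-e-\check v},\qquad \mathfrak e_j(X)=\frac{\mathfrak c_j}{1-M^jX}.$$
Here $\mathfrak c_j=\sum_\delta M^{j|\delta|}\mathbf t^\delta$, with coefficient $\infty$ beyond the orders tracked. The one propagator estimate that we quote is [FKTo3, Proposition XIII.5]. It states that the position space kernel $c_{s,s'}$ of $\chi_sC\chi_{s'}$ obeys
$$\sum_\delta\frac{\mathbf t^\delta}{\delta!}\,\|x^\delta c_{s,s'}\|_{L^1}\lesssim M^j\mathfrak e_j(X).\tag{II.1}$$

The ladder $L_\ell(f;C,D)$ consists of $\ell+1$ copies of $f$. Legs 3, 4 of each copy are joined to legs 1, 2 of the next by the bubble $C\otimes C+C\otimes D+D\otimes C$. Joined legs are position legs, and their sectors are summed.

**Definition II.2** $K_\ell$ is the least number such that
$$\|L_\ell(f;C,D)\|\le K_\ell\;\mathfrak e_j(X)^\ell\,\|f\|^{\ell+1}\tag{II.2}$$
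for all $u,v,X$ as above and all $f$ of particle–particle type.

In this notation, [FKTo4, Theorem XXII.8] reads $K_\ell\lesssim\mathfrak l^{\ell/n}$. In the next two theorems, the lower bounds are asserted for $M>2$ and all sufficiently large $j$.

**Theorem II.3** *For every strictly convex $F$ as in §I and every $\ell\ge1$,*
$$A(\Lambda)^\ell\ \lesssim\ K_\ell\ \lesssim\ A(\mathfrak l)^{\min\{\ell,2\}}\,A(\Lambda)^{\max\{\ell-2,0\}}.$$

For strongly asymmetric $F$ put
$$\gamma(\varepsilon)=\int_0^{\varepsilon^{1/n}}\frac{dt}{\sqrt{1+\mathfrak l\,t^{n-1}/\Lambda}},\qquad \mathfrak l_*=\min\{\mathfrak l,\Lambda^{(n-1)/n}\},\qquad \mathcal J=\log^2\!\big(2+\mathfrak l\Lambda^{-2/3}\big).$$
Explicitly,
$$\gamma(\varepsilon)\asymp\min\Big\{\varepsilon^{1/n},\big(\tfrac\Lambda{\mathfrak l}\big)^{1/(n-1)}\Big\}\times\begin{cases}1&n\ge4\\ \log(2+\varepsilon^{2/3}\mathfrak l/\Lambda)&n=3.\end{cases}\tag{II.3}$$

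**Theorem II.4** *Let $F$ be strongly asymmetric.*

*i) $K_1\asymp\gamma(\mathfrak l)$.*

*ii) $K_2\lesssim\gamma(\mathfrak l)^2$. The reverse inequality holds if $F$ is exceptional and the momentum $k+a(k)$ of Definition I.1.ii is also a sum of two points of $F$ with nonparallel tangents.*

*iii) If $\ell\ge3$, then $K_\ell\lesssim\gamma(\mathfrak l_*)\,\Lambda^{(\ell-1)/n}$. The reverse inequality holds if $F$ is exceptional.*

*iv) If $F$ is not exceptional, $\ell\ge3$ and $(n,\ell)\ne(3,3)$, then*
$$K_\ell\asymp\Lambda^{\ell/n}.$$
*If $F$ is not exceptional and $n=\ell=3$, then $\Lambda\lesssim K_3\lesssim\Lambda\mathcal J$.*

The upper bounds are proven after Lemmas III.4 and V.3, and the lower bounds in §VI. For bounded $j$ the upper bounds reduce to the power counting estimate [FKTo3, Proposition D.7]. So we assume from now on that $j$ is large.

**Remark II.5** i) For each $n\ge3$, Appendix A gives a curve that obeys the hypothesis of part (ii). So the upper bounds in (i)–(iii) are optimal in the class of [FKTo4], for all $n$, $\ell$ and $\mathfrak l$.

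ii) If $\mathfrak l/\Lambda\to\infty$, then $\gamma(\mathfrak l_*)\Lambda^{-1/n}\to\infty$. So the bound $\Lambda^{\ell/n}$ is then false for $\ell=1$. For $\ell\ge4$ it is true if and only if $F$ is not exceptional.

iii) For $n=3$ and $\mathfrak l=\Lambda^{1/2}$, the exponents of $\Lambda$ are as follows, up to logarithms.

| | $\ell=1$ | $\ell=2$ | $\ell\ge3$ |
|---|---|---|---|
| [FKTo4] | $1/6$ | $1/3$ | $\ell/6$ |
| optimal over all $F$ | $1/4$ | $1/2$ | $\ell/3-1/12$ |
| $F$ not exceptional | $1/4$ | $\ge1/2$ | $\ell/3$ |

iv) For an individual curve we do not determine $K_2$ in general, and we leave open the factor $\mathcal J$ in part (iv). The lower bounds test the coefficient of $\mathbf t^{\mathbf 0}$ in (II.2), with rungs that may be widely spread in position space.

**Corollary II.6** *Let $F$ be any strictly convex curve as in §I, and let $M>2$. For large $j$, the upper and lower limits of $K_\ell^{1/\ell}$ as $\ell\to\infty$ are both comparable to $A(\Lambda)$. For fixed $\ell$, $K_\ell\to0$ as $j\to\infty$ if and only if $F\cap(q-F)$ has length zero for every $q$.*

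**Proof:** Apply Theorem II.3. If $q_i\to q$ and $\varepsilon_i\to0$, then $E(q_i,\varepsilon_i)\subset E(q,\varepsilon_i+|q_i-q|)$. Therefore $\lim_{\varepsilon\to0}A(\varepsilon)=\sup_q|F\cap(q-F)|$. ∎

## III. Ladders and Concurrent Momenta

Write the bubble as $C\otimes(C+D)+D\otimes C$ and expand. Every bubble then has a *hard* line $C$ and a *soft* line $S\in\{C+D,D\}$. We use only that $|S|\le2/|ik_0-e|$ and that $S$ is supported in $|ik_0-e|\lesssim\Lambda$.

For $U\subset F$, let $S_U$ be the restriction of $S$ to the momenta whose nearest point on $F$ lies in $U$. Then
$$\int|S_U(p)|\,d^3p\lesssim\Lambda|U|.\tag{III.1}$$

Fix the labels of the external legs. The sum of the spatial momenta of the first two legs lies in a disk $Q$ of radius ${\rm const}\,\mathfrak l$. Call its center $\bar q$, and abbreviate
$$E(q)=E(q,{\rm const}\,\Lambda),\qquad E_0=E(\bar q,{\rm const}\,\mathfrak l).$$
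All estimates below hold for any values of the constants in $Q$, $E(q)$ and $E_0$. We enlarge these constants a bounded number of times without changing notation.

**Definition III.1** i) A tuple $(k_1,\dots,k_\ell)\in F^\ell$ is *concurrent* if there is a $q\in Q$ with $k_i\in E(q)$ for all $i$. In that case all $k_i$ lie in $E_0$.

ii) For $k\in E_0$ set $N(k)=\nabla e(\bar q-k)$. Let $\theta(k)\in[0,\pi/2]$ be the angle between $N(k)$ and the normal line of $F$ at $k$. Set
$$w(k)=\big(1+\mathfrak l\,\theta(k)/\Lambda\big)^{-1/2}.$$

Since $\mathfrak l^2\lesssim\Lambda$, the function $w$ varies by a bounded factor on arcs of length $\mathfrak l$. For the same reason,
$$e(q-k)=e(\bar q-k)+N(k)\cdot(q-\bar q)+O(\Lambda)\qquad(q\in Q).\tag{III.2}$$
Let $\mathcal L(k)$ be the line on which the affine part of (III.2) vanishes. For $q\in Q$, the condition $k\in E(q)$ says that $q$ is within $O(\Lambda)$ of $\mathcal L(k)$.

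**Lemma III.2** *Let $U$ be contained in an arc of length $\mathfrak l$ through $k^*\in E_0$. Let $c\in L^1(\mathbb R^3)$ have Fourier support in a box of dimensions ${\rm const}\,(\Lambda\times\Lambda\times\mathfrak l)$ whose long side is parallel to $\mathcal L(k^*)$. Then the position space kernel $\hat S_U$ obeys*
$$\sup_z\int|c(y)|\,|\hat S_U(y+z)|\,dy\lesssim\Lambda\,\mathfrak l\,w(k^*)\,\|c\|_{L^1}.$$

**Proof:** We have $c=c*\eta$, where the Fourier transform of $\eta$ is a standard bump equal to one on the box. There is a $\zeta\ge|\eta|$ with $\|\zeta\|_{L^1}\lesssim1$ whose Fourier transform is supported in a box $B$ of the same shape, centered at the origin. Indeed, after rescaling the box to a unit cube, take a rapidly convergent sum of translates of one nonnegative band limited function.

It suffices to bound $\int\zeta(y)|\hat S_U(y+z)|\,dy$. By Cauchy–Schwarz its square is at most a constant times
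$$\int\zeta(y)|\hat S_U(y+z)|^2dy\lesssim\iint_{p-p'\in B}|S_U(p)||S_U(p')|\,dp\,dp'.$$
If $\theta(k^*)$ exceeds a large multiple of $\Lambda/\mathfrak l$, every chord of $U$ makes an angle $\gtrsim\theta(k^*)$ with the long side of $B$. So in all cases, for fixed $p$, the projection of $p'$ to $F$ lies in an arc of length $\lesssim\min\{\mathfrak l,\Lambda/\theta(k^*)\}$. This is $\lesssim\mathfrak l\,w(k^*)^2$. Apply (III.1) twice. ∎

For $U_1,\dots,U_\ell\subset F$, consider the part of the ladder whose soft lines are $S_{U_1},\dots,S_{U_\ell}$. Let $Z(U_1,\dots,U_\ell)$ be the best constant in (II.2) for this part, at the fixed external labels. It is subadditive in each $U_i$.

**Proposition III.3** *Let $I\subset\{1,\dots,\ell\}$. For $i\in I$, let $U_i$ be contained in an arc of length $\mathfrak l$ through $k_i^*\in E_0$. Let $\Omega$ be the set of $(k_i)_{i\notin I}$ that extend to a concurrent tuple in $U_1\times\dots\times U_\ell$. Then*
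$$Z(U_1,\dots,U_\ell)\lesssim|\Omega|\,\prod_{i\in I}\mathfrak l\,w(k_i^*).$$

Here $|\Omega|$ is the product measure, read as $1$ or $0$ if $I$ contains all indices. We call the bubbles in $I$ *unresolved*.

**Proof:** For $i\notin I$, fix the momentum $p_i$ of the soft line. That line becomes a plane wave of modulus $|S(p_i)|$. Let $k_i$ be the projection of $p_i$ to $F$.

All bubbles carry the same total momentum. If $(k_i)_{i\notin I}\notin\Omega$, then some hard line is always evaluated outside its support, and the term vanishes. It also vanishes for nearby values of the external momenta, so all its derivatives do.

Otherwise, the momenta of both lines in each bubble are known to within $O(\mathfrak l)$. So only ${\rm const}^\ell$ choices of internal sectors contribute, and each hard line may be replaced by boundedly many of the $c_{s,s'}$.

The rungs and the hard lines form a chain. Write each factor $T_i-T_{i'}$ of a dd–operator as a telescoping sum along this chain. In the resulting terms, dd–operators act on the rungs and monomials $x^{\delta'}$ multiply the hard lines. Nothing acts on the soft lines. The multiplicities are bounded by the multinomial coefficients that occur in a product of power series.

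Now take absolute values. As integration variables, use the relative positions inside each rung and the displacement $y_i$ along each hard line. The displacement along the $i^{\rm th}$ soft line is $y_i+z_i$, where $z_i$ depends only on the variables of the two adjacent rungs. Integrate over the $y_i$ first.

- For $i\notin I$ this gives $|S(p_i)|\,\|x^{\delta'}c_{s,s'}\|_{L^1}$.
- For $i\in I$, Lemma III.2 gives ${\rm const}\,\Lambda\mathfrak l\,w(k_i^*)\|x^{\delta'}c_{s,s'}\|_{L^1}$, because multiplication by $x^{\delta'}$ does not enlarge the Fourier support.

The remaining position integrals give the norms of the rungs. Finally use (II.1), integrate over the $p_i$ as in (III.1), and recall that $\Lambda M^j=1$. ∎

**Lemma III.4** *The set of concurrent $\ell$–tuples has measure $\lesssim A(\mathfrak l)^{\min\{\ell,2\}}A(\Lambda)^{\max\{\ell-2,0\}}$.*

**Proof:** We have $|E_0|\lesssim A(\mathfrak l)$, which settles $\ell\le2$. Let $\ell\ge3$. At the cost of a factor $\ell^2$, assume that $|\det(N(k_i),N(k_{i'}))|$ is largest for $(i,i')=(1,2)$. By Cramer's rule, every $N(k_i)$ is then a combination of $N(k_1)$ and $N(k_2)$ with bounded coefficients. This is also true if all the determinants vanish.

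Fix $k_1,k_2$ and one $q'\in Q$ with $k_1,k_2\in E(q')$. Suppose the whole tuple is concurrent at $q$. By (III.2), $N(k_i)\cdot(q-q')=O(\Lambda)$ for $i=1,2$, and hence for all $i$. So $k_3,\dots,k_\ell$ lie in $E(q')$, which has measure $\lesssim A(\Lambda)$. ∎

**Proof of the upper bound in Theorem II.3:** Combine Proposition III.3, for $I=\emptyset$, with Lemma III.4. ∎

## IV. Pairs of Momenta with a Given Sum

In this section and the next, $F$ is strongly asymmetric and $\lambda=\Lambda^{1/n}$. By compactness, we may assume that $Q$ lies in a small neighbourhood of a fixed point $q_*$.

### Families

A *family* $\mu$ is an unordered pair $\{k_\mu,k_\mu'\}\subset F$ with $k_\mu+k'_\mu=q_*$. Its *order* $m$ is the order of contact of $F$ and $q_*-F$ at $k_\mu$. Thus:

- $m=1$ if the tangents at $k_\mu$ and $k'_\mu$ are not parallel;
- $m=2$ if $k_\mu=k_\mu'$;
- $m=m(k_\mu)$ if $k'_\mu=a(k_\mu)$.

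All orders are at most $n$, so there are finitely many families. A family is *tangential* if $m\ge2$. Different tangential families have different tangent directions, since $2k$, $k+a(k)$ and $2a(k)$ are distinct. If $F$ is not exceptional, at most one family has order $n$.

Let $F_\mu$ be the union of small arcs around $k_\mu$ and $k_\mu'$, and let $d_\mu(k)$ be the distance from $k$ to these two points. For $q$ near $q_*$ and $\varepsilon$ small, the $F_\mu$ cover $E(q,\varepsilon)$. If $m=1$, then $|E(q,\varepsilon)\cap F_\mu|\lesssim\varepsilon$, and $\theta\asymp1$ on $E_0\cap F_\mu$.

Let $\mu$ be tangential, with unit tangent $T$. Let $V$ be any unit vector whose angle with the tangent line is bounded below. All estimates will be uniform in $V$. Parametrize the two arcs as
$$k_\mu+tT+\varphi(t)V,\qquad k'_\mu+tT+\psi(t)V,$$
and put
$$q=q_*+xT+yV,\qquad G_x(t)=\varphi(t)+\psi(x-t).$$
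To a point of the first arc assign its parameter $t$. To a point of the second arc assign $t=x-(\text{its parameter})$. This maps $E(q,\varepsilon)\cap F_\mu$ into $\{t\mid|G_x(t)-y|\lesssim\varepsilon\}$, at most two to one and with bounded distortion.

Let $q\in Q$ and $k\in E_0\cap F_\mu$. Up to $O(\mathfrak l)$, the slopes of $\mathcal L(k)$ and of the tangent at $k$ are $\varphi'(t)$ and $\psi'(x-t)$, in one order or the other. Hence
$$\theta(k)+\mathfrak l\asymp|G_x'(t)|+\mathfrak l.\tag{IV.1}$$

By the definition of the order, $G_0(t)=a_0t^m+O(t^{m+1})$ with $a_0\ne0$, and this may be differentiated twice. Furthermore
$$G_x'(t)=G_0'(t)-x\beta(t,x),\qquad G_x''(t)=G_0''(t)+O(|x|),\tag{IV.2}$$
where $\beta=\psi''(0)+O(|t|+|x|)$ is bounded away from zero. Since $G_x^{(m)}$ does not vanish, $G_x$ has at most $m$ intervals of monotonicity.

**Lemma IV.1** *For $\theta,\varepsilon>0$,*
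$$|\{t\mid|G_x'(t)|\le\theta\}|\lesssim\theta\,(\theta+|x|)^{-\frac{m-2}{m-1}},\qquad |\{t\mid|G_x(t)-y|\le\varepsilon,\ |G'_x(t)|\ge\theta\}|\lesssim\varepsilon/\theta.$$

**Proof:** Let $c$ be small. If $\theta\ge c|x|$, then (IV.2) confines $t$ to $|t|\lesssim\theta^{1/(m-1)}$. If $\theta<c|x|$, it confines $t$ to the two intervals $|t|\asymp|x|^{1/(m-1)}$. On each of these, $|G_x''|\gtrsim|x|^{(m-2)/(m-1)}$. This proves the first bound. The second holds on each interval of monotonicity. ∎

Taking $\theta=\varepsilon^{(m-1)/m}$ gives
$$|E(q,\varepsilon)\cap F_\mu|\lesssim\varepsilon^{1/m}.\tag{IV.3}$$
Set $\theta_0=C_1\Lambda/\mathfrak l$, with $C_1$ a large constant, so that $\theta_0$ is a large multiple of $\mathfrak l$. By (IV.1), for $\theta\ge\theta_0$, $q\in Q$ and $\varepsilon\lesssim\mathfrak l$,
$$|\{k\in E_0\mid\theta(k)\le\theta\}|\lesssim\theta^{1/(n-1)},\qquad|\{k\in E(q,\varepsilon)\mid\theta(k)\ge\theta\}|\lesssim\varepsilon/\theta.\tag{IV.4}$$

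### The length of $E(q)$

For a tangential family of order $m$, put
$$\rho=\Lambda^{1/m}+|x|^{1/(m-1)},\qquad s_\mu(k,q)=\Lambda^{1/m}+d_\mu(k)+|q-q_*|^{1/(m-1)}.$$
We have $G_x(t)=G_0(t)+O(|x|)$. So for $k\in E(q)\cap F_\mu$,
$$d_\mu(k)^m\lesssim|q-q_*|+\Lambda,\qquad\rho\lesssim s_\mu(k,q)\lesssim\rho+|t|.\tag{IV.5}$$
Define
$$W_\mu(q)=|E(q)\cap F_\mu|,\qquad W^\tau_\mu(q)=|\{k\in E(q)\cap F_\mu\mid s_\mu(k,q)\ge\tau\}|.$$
For $\tau\ge\Lambda^{1/m}$ set
$$\Delta_m(\tau)=(\Lambda\tau^{2-m})^{1/2},\qquad P_m(\tau)=\begin{cases}\Lambda\tau^{2-m}\log(2\tau^m/\Lambda)&m\ge3\\ \Lambda\log(1/\Lambda)&m=2.\end{cases}$$
Extend both functions as constants to smaller $\tau$. They are nonincreasing up to a constant factor, and they change by a bounded factor when $\tau$ is doubled. Also $\Delta_m\lesssim\lambda$ and $P_m\lesssim\lambda^2$.

**Proposition IV.2** *i) $W_\mu^\tau(q)\lesssim\Delta_m(\tau)$.*

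*ii) On every line $\mathcal L$ with direction $V$, $\ \int_{\mathcal L\cap Q}W_\mu W_\mu^\tau\lesssim\Lambda P_m(\tau)$.*

*iii) If $|G_x(t)-G_x(t')|\lesssim\Lambda$, then $|t-t'|\lesssim\Delta_m(\rho)+\rho^{2-m}\big(|G_x'(t)|+|G_x'(t')|\big)$.*

By (IV.5), $W_\mu=W_\mu^\tau$ when $\tau$ is a small multiple of $\rho$.

**Proof:** Let $L=\Lambda^{(m-1)/m}$ and $\theta_1=\Lambda/\Delta_m(\rho)\ge L$.

i) Lemma IV.1 with $\theta=\theta_1$ gives
$$W_\mu\lesssim\theta_1\rho^{2-m}+\Lambda/\theta_1\lesssim\Delta_m(\rho).$$
This suffices unless $\tau$ exceeds a large multiple of $\rho$. In that case $s_\mu\ge\tau$ forces $|t|\gtrsim\tau$, and therefore $|G_x'(t)|\gtrsim\tau^{m-1}$. Then $W^\tau_\mu\lesssim\Lambda\tau^{1-m}\le\Delta_m(\tau)$.

ii) The coordinate $x$ is constant on $\mathcal L$. By Fubini, the integral is at most ${\rm const}\,\Lambda$ times the measure of the pairs $(t,t')$ with
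$$|G_x(t)-G_x(t')|\lesssim\Lambda,\qquad\rho+|t|\gtrsim\tau.$$
Classify the pairs by the larger of $|G'_x(t)|$ and $|G'_x(t')|$. Those for which it is at most $\theta_1$ have measure $\lesssim\Delta_m(\rho)^2$.

Consider those for which it lies in $[\theta,2\theta]$. Choose first the point with the smaller slope, and then the other. By Lemma IV.1 they have measure
$$\lesssim\Lambda(\theta+|x|)^{-(m-2)/(m-1)}.$$
Since $\rho^{m-1}/\theta_1=(\rho^m/\Lambda)^{1/2}$, the sum over dyadic $\theta\in[\theta_1,{\rm const}]$ is $\lesssim P_m(\rho)$. If $\tau$ exceeds a large multiple of $\rho$, only $\theta\gtrsim\tau^{m-1}$ occur, and the sum is $\lesssim P_m(\tau)$.

iii) For $m=2$ this follows from $|G_x''|\asymp1$. Let $m\ge3$, let $\theta$ be the larger of the two slopes, and fix $c$ small and $C_2$ large.

If $|x|\le C_2L$ or $\theta\ge c|x|$, then $|t|,|t'|,\rho\lesssim(\theta+L)^{1/(m-1)}$. Hence
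$$|t-t'|\lesssim(\theta+L)\rho^{2-m}\lesssim\theta\rho^{2-m}+\Delta_m(\rho).$$

Otherwise $|t|\asymp|t'|\asymp\rho$. If $t$ and $t'$ have the same sign, then $|G_x''|\gtrsim\rho^{m-2}$ between them, and the claim follows.

Suppose they have opposite signs. Both $G_0'(t)$ and $G_0'(t')$ have the sign of $x\beta$, so $m$ is odd. Integrate (IV.2), and use $x\beta(t,x)=G_0'(t)(1+O(c))$. This gives
$$G_x(t)-G_x(0)=-(m-1)a_0t^m\big(1+O(c+\rho)\big),$$
and likewise for $t'$. So $|G_x(t)-G_x(t')|\gtrsim\rho^m\ge C_2^{m/(m-1)}\Lambda$. This is impossible for large $C_2$. ∎

## V. Counting Concurrent Momenta

In the three lemmas of this section, $\ell\ge3$ and each $k_i$ is restricted to a prescribed tangential family. We shall use the following consequences of (II.3):
$$\lambda\lesssim\gamma(\mathfrak l_*)\le\mathfrak l_*^{1/n},\qquad\Lambda\mathcal J\lesssim\begin{cases}\lambda^3&n\ge4\\ \lambda^2\gamma(\mathfrak l_*)&n=3.\end{cases}\tag{V.1}$$
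For the last one, note that $\mathcal J\lesssim1$ if $\mathfrak l\le\Lambda^{2/3}$, and that $\gamma(\mathfrak l_*)\gtrsim\Lambda^{1/4}$ otherwise.

### One family

**Lemma V.1** *The concurrent tuples in $F_\mu^\ell$ have measure $\lesssim\lambda^\ell$, unless $n=\ell=3$. In that case they have measure $\lesssim\Lambda\mathcal J$.*

**Proof:** Let $\omega$ be the largest angle between $\mathcal L(k_1)$ and the other $\mathcal L(k_i)$. By (III.2), a tuple that is concurrent at $q$ remains so on a rectangle centered at $q$, with sides $\Lambda$ and $\Lambda/(\omega+\Lambda/\mathfrak l)$. So the measure in question is at most a constant times
$$\Lambda^{-2}\int_Qdq\int_{(E(q)\cap F_\mu)^\ell}\Big(\frac\Lambda{\mathfrak l}+\omega\Big)\,dk_1\cdots dk_\ell.$$
Take $V\perp T$ and write $\Delta=\Delta_m(\rho)$. The slope of $\mathcal L(k_i)$ is $\varphi'(t_i)+O(|G_x'(t_i)|+\mathfrak l)$. So Proposition IV.2.iii gives
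$$\omega\lesssim\Lambda/\mathfrak l+\Delta+\rho^{2-m}\textstyle\sum_i|G_x'(t_i)|.$$
The integral of $|G'_x|$ over $\{|G_x-y|\lesssim\Lambda\}$ is $O(\Lambda)$. Also $\Lambda\rho^{2-m}=\Delta^2$ and $W_\mu\lesssim\Delta$. Hence the inner integral is
$$\lesssim\big(\Delta^{\ell-2}\Lambda/\mathfrak l+\Delta^{\ell-1}\big)W_\mu^2.$$
Integrate over $y$ using Proposition IV.2.ii. The measure is then
$$\lesssim\int\Big(\frac{\Delta^{\ell-2}}{\mathfrak l}+\frac{\Delta^{\ell-1}}\Lambda\Big)P_m(\rho)\,dx,$$
where $x$ runs over an interval of length $O(\mathfrak l)$.

For $m=2$ this is $\lesssim\Lambda^{\ell/2}\log(1/\Lambda)\lesssim\lambda^\ell$. For $m\ge3$ the first term contributes $\lesssim\Lambda^{\ell/m}$. With $|x|=\Lambda^{(m-1)/m}\xi$, the second contributes
$$\lesssim\Lambda^{\ell/m}\int_0^{\mathfrak l\Lambda^{-(m-1)/m}}(1+\xi)^{-\frac{(\ell+1)(m-2)}{2(m-1)}}\log(2+\xi)\,d\xi.$$
The integral is bounded if $(\ell-1)(m-2)>2$. In the remaining case $m=\ell=3$ it is $\lesssim\mathcal J$. Now use (V.1). ∎

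### Several families

**Lemma V.2** *Suppose that at least two different families occur. Let $\mathcal V$ be the measure of the concurrent tuples.*

*i) $\mathcal V\lesssim\lambda^{\ell-1}\mathfrak l_*^{1/n}$.*

*ii) If at most one of the families has order $n$, then $\mathcal V\lesssim\lambda^\ell$, unless $n=\ell=3$. In that case $\mathcal V\lesssim\Lambda\mathcal J$.*

*iii) If every $k_i$ is further restricted to a set of measure at most $\eta$, then $\mathcal V\lesssim\lambda^{\ell-1}\eta$.*

**Proof:** Let $\mu_i$ be the family of $k_i$. Renumber so that $\mu_1$ occurs least often. Then at least two indices, say $2$ and $3$, belong to other families.

Fix $k_1$. A tuple concurrent at $q$ is also concurrent on a segment of $\mathcal L(k_1)$ of length $\Lambda$. Therefore
$$\mathcal V\lesssim\int_{E_0\cap F_{\mu_1}}dk_1\ \frac1\Lambda\int_{\mathcal L(k_1)\cap Q}\ \prod_{i\ge2}W_{\mu_i}.\tag{V.2}$$
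The line $\mathcal L(k_1)$ is uniformly transversal to the tangents of $\mu_2$ and $\mu_3$. Bound $W_{\mu_2}W_{\mu_3}$ by $W_{\mu_2}^2+W_{\mu_3}^2$, and each remaining factor by ${\rm const}\,\lambda$. Proposition IV.2.ii now gives part (iii).

Let $m'$ be the order of $\mu_1$, and let $m$ be the order of $\mu\in\{\mu_2,\mu_3\}$. By (IV.5), on $\mathcal L(k_1)\cap Q$ we have $s_\mu\gtrsim d_{\mu_1}(k_1)^{m'/(m-1)}$. Also $|E_0\cap F_{\mu_1}|\lesssim\mathfrak l^{1/m'}$. So, by rearrangement, $\mathcal V$ is at most $\lambda^{\ell-3}$ times a sum of two terms of the form
$$J(m,m')=\int_0^{\mathfrak l^{1/m'}}P_m\big(t^{m'/(m-1)}\big)\,dt.$$
There are three cases.

- If $m=2$, then $J\lesssim\Lambda\,\mathfrak l^{1/n}\log(1/\Lambda)\lesssim\lambda^3$.
- If $(m,m')=(3,2)$, then $J\lesssim\Lambda\mathcal J$.
- In all other cases $m'(m-2)>m-1$. The integrand is then integrable at infinity, and
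$$J\lesssim\Lambda^{2/m}\min\{\mathfrak l,\Lambda^{(m-1)/m}\}^{1/m'}.$$

For $m=m'=n$, the last bound is $\lambda^2\mathfrak l_*^{1/n}$. If $m<n$ or $m'<n$, then $\frac2m+\frac{m-1}{mm'}\ge\frac3n$, so it is at most $\lambda^3$.

Together with (V.1), this proves (i) and (ii), except that in (ii) we must remove the factor $\mathcal J$ when $n=3$, $\ell\ge4$ and $(m,m')=(3,2)$. In that case $|q-q_*|+\Lambda\gtrsim d_{\mu_1}(k_1)^2$ on $\mathcal L(k_1)\cap Q$. So Proposition IV.2.i gives $W_{\mu_4}\lesssim\Delta_3(d_{\mu_1}(k_1))$, whether $\mu_4$ has order two or three. The claim follows from $\int_0^\infty P_3\Delta_3\,dt\lesssim\Lambda^{4/3}$. ∎

By (II.3), $\gamma(\mathfrak l_*)\asymp\mathfrak l_*^{1/n}$ if $n\ge4$ or $\mathfrak l\le\Lambda^{5/9}$. In the remaining range, one bubble has to be left unresolved.

**Lemma V.3** *Let $n=3$ and $\mathfrak l>\Lambda^{5/9}$. If $\mu_1,\dots,\mu_\ell$ are tangential and not all equal, then*
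$$Z(F_{\mu_1},\dots,F_{\mu_\ell})\lesssim\lambda^{\ell-1}\gamma(\mathfrak l_*).$$

**Proof:** In this range
$$\gamma(\mathfrak l_*)\asymp\theta_0^{1/2}\log(2+\Lambda^{4/9}/\theta_0)\gtrsim\Lambda^{1/4}.$$
So contributions of size $\Lambda\lambda^{\ell-3}\log^2(1/\Lambda)$ are acceptable.

Say that $k$ has class $\theta_0$ if $\theta(k)\le\theta_0$. For $\theta=2\theta_0,4\theta_0,\dots$, say that it has class $\theta$ if $\theta/2<\theta(k)\le\theta$. The tuples in which all classes are $\theta_0$ contribute $\lesssim\lambda^{\ell-1}\theta_0^{1/2}$, by (IV.4) and Lemma V.2.iii.

For the other tuples, fix the largest class $\theta>\theta_0$ and the first index that attains it. Renumber so that this index is $1$. There are $O(\log(1/\Lambda))$ values of $\theta$.

*Case 1: two of $\mu_2,\dots,\mu_\ell$ differ.* By (IV.4), the two corresponding momenta each range over a set of measure $\lesssim\theta^{1/2}$. By transversality, they confine $q$ to a disk of radius $O(\Lambda)$. Then $k_1$ ranges over a set of measure $\lesssim\Lambda/\theta$, and every other $k_i$ over a set of measure $\lesssim\lambda$. The contribution is $\lesssim\Lambda\lambda^{\ell-3}$ for each $\theta$.

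*Case 2: $\mu_2=\dots=\mu_\ell=\mu\ne\mu_1$.* By Lemma V.2.ii and (V.1), we may assume that both families have order three. Put $\tau=\theta_0/\theta$. It is at least a large multiple of $\mathfrak l$.

First take the part in which $d_\mu(k_i)+|\bar q-q_*|>\tau$ for some $i\ge2$. Then $s_\mu(k_i,q)\ge\tau/2$ on $Q$. By (IV.4), $k_1$ ranges over a set of measure $\lesssim\mathfrak l/\theta$. Now (V.2) and Proposition IV.2.ii bound this part, for each $\theta$, by
$$\frac{\mathfrak l}\theta\,P_3(\tau)\,\lambda^{\ell-3}\lesssim\frac{\mathfrak l\Lambda}{\theta_0}\lambda^{\ell-3}\log\frac1\Lambda\lesssim\Lambda\lambda^{\ell-3}\log\frac1\Lambda.$$

In the remaining part, $d_\mu(k_i)+|\bar q-q_*|\le\tau$ for all $i\ge2$. Cover the range of $k_1$ by $O(\theta^{1/2}/\mathfrak l)$ arcs of length $\mathfrak l$, each through a point $k^*$ of class $\theta$. Leave the first bubble unresolved. The weights $\mathfrak l\,w(k^*)$ add up to
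$$\lesssim\theta^{1/2}(\theta_0/\theta)^{1/2}=\theta_0^{1/2}.$$

Fix one arc, and let the tuple be concurrent at $q$. Then $q$ is within $O(\mathfrak l\theta)$ of $\mathcal L(k^*)$. Moreover, (IV.1), (IV.2) and (IV.5) give $\theta\lesssim(|q-q_*|+\Lambda)^{2/3}$. So $|q-q_*|\gtrsim\theta^{3/2}$.

Move $q$ onto $\mathcal L(k^*)$, parallel to the tangent $T$ of $\mu$. The displacement is $O(\mathfrak l\theta)$, so the inequality $|q-q_*|\gtrsim\theta^{3/2}$ is preserved. For $i\ge2$ we have $N(k_i)\cdot T=O(\tau)$, and $\mathfrak l\theta\tau\lesssim\Lambda$. So by (III.2), $k_2,\dots,k_\ell$ are concurrent at the new point. As in (V.2), the set $\Omega$ of Proposition III.3 therefore obeys
$$|\Omega|\lesssim\lambda^{\ell-3}P_3(\theta^{3/4}).$$
Finally, the sum of $P_3(\theta^{3/4})$ over dyadic $\theta\ge\theta_0$ is $\lesssim\lambda^2\log(2+\Lambda^{4/9}/\theta_0)$. ∎

**Proof of the upper bounds in Theorem II.4:** For $\ell=1,2$, cover $E_0$ by arcs of length $\mathfrak l$ and leave every bubble unresolved. Proposition III.3 gives
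$$Z(F,\dots,F)\lesssim\Big(\int_{E_0}w\Big)^\ell.$$
We have $|E_0|\lesssim\mathfrak l^{1/n}$. By (IV.4), the decreasing rearrangement of $w$ is $\lesssim(1+\mathfrak l t^{n-1}/\Lambda)^{-1/2}$. So $\int_{E_0}w\lesssim\gamma(\mathfrak l)$, which proves the upper bounds in (i) and (ii).

For $\ell\ge3$, sum over the ${\rm const}^\ell$ assignments of families to the soft lines. Suppose some soft line belongs to a family of order one. Leave that bubble unresolved. It is covered by boundedly many arcs, each of weight
$$\lesssim(\mathfrak l\Lambda)^{1/2}\lesssim\Lambda^{3/4}\le\lambda^2.$$
By Lemma III.4, the other $\ell-1$ momenta range over a set of measure $\lesssim\mathfrak l^{2/n}\lambda^{\ell-3}\lesssim\lambda^{\ell-2}$. So such assignments contribute $\lesssim\lambda^\ell$.

In the remaining assignments all families are tangential. Part (iv) follows from Lemmas V.1 and V.2.ii. Part (iii) follows from Lemmas V.1, V.2.i and V.3, together with (V.1). ∎

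## VI. Lower Bounds

Take $u=0$ and $X=0$, and consider only the coefficient of $\mathbf t^{\mathbf 0}$. Choose small constants $c_0\gg c_1\gg c_2\gg c_3$.

### Test rungs

For $k\in F$, let $R(k)$ be the rectangle centered at $k$ with half sides $c_0\mathfrak l$ along the tangent and $c_0\Lambda$ along the normal. Let $\alpha_k\ge0$ be an affine image of a fixed smooth bump. We take it equal to one on $\{|k_0-\Lambda|\le c_0\Lambda\}\times R(k)$, and zero outside the double of this box. Define $\alpha'_k$ in the same way, but centered at $k_0=\Lambda/M$.

Each of these bumps is supported in a sector, and its position space kernel has bounded $L^1$ norm. For $M>2$, the function $\nu^{(j)}$ equals one when $|ik_0-e|/\Lambda$ is close to one. Therefore:

- on ${\rm supp}\,\alpha_k$ we have $C=1/(ik_0-e)$ and $D=0$;
- on ${\rm supp}\,\alpha'_k$ we have $C=0$ and $D=1/(ik_0-e-\check v)$.

A *test system* is a finite set of pairs $\sigma=(k_\sigma,k'_\sigma)\in F^2$ such that the $k_\sigma$ are $2\mathfrak l$–separated and so are the $k'_\sigma$. Put
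$$g_\sigma(p_1,p_2)=\alpha_{k_\sigma}(p_1)\alpha'_{k'_\sigma}(p_2),\qquad B_\sigma(p)=\int g_\sigma(p-p',p')^2\,C(p-p')D(p')\,d^3p'.$$
We abbreviate $B_\sigma(\Lambda+\Lambda/M,q)$ to $B_\sigma(q)$.

For the external legs we use a function $g_0$ of one of two kinds.

(a) $g_0(p_1,p_2)=\alpha_k(p_2)$ for some $k\in F$, where the first leg is a momentum leg. We fix its momentum at frequency $\Lambda/M$, with any spatial part. The set $Q_0$ of spatial total momenta reached with $g_0=1$ is then any desired translate of $R(k)$.

(b) $g_0=g_{\sigma_0}$ for a member $\sigma_0$ of the test system. Then $Q_0=R(k_{\sigma_0})+R(k'_{\sigma_0})$.

For a function $B$ of the total momentum, let $\|B\|_*$ be the $L^1$ norm, in the relative positions, of the kernel with Fourier transform $g_0(p_1,p_2)g_0(p_3,p_4)B(p_1+p_2)$. In case (a) we take $p_3=p_1$. An $L^1$ norm dominates the Fourier transform, so
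$$\|B\|_*\gtrsim\sup_{q\in Q_0}|B(q)|.\tag{VI.1}$$

**Lemma VI.1** *For every admissible $v$,*
$$K_\ell\gtrsim\sum_{\sigma_1,\dots,\sigma_\ell}\|B_{\sigma_1}\cdots B_{\sigma_\ell}\|_*.$$

**Proof:** Let all spins be up, and let $f$ be the rung of particle–particle type with Fourier transform
$$\sum_{\sigma,\tilde\sigma}e^{iy_\sigma\cdot(p_1+p_2)}g_\sigma(p_1,p_2)\,g_{\tilde\sigma}(p_3,p_4).$$
Each leg is labelled by a sector that contains the support of its bump. In case (a), add the terms in which exactly one of the two factors is replaced by $g_0$.

Each choice of labels carries at most one term. That term is a point interaction, convolved with bumps and translated. So the constant term of $\|f\|$ is bounded, uniformly in the $y_\sigma\in\mathbb R^3$.

Bumps that belong to different members of the system have disjoint supports. Hence, up to normalization and a translation, the component of $L_\ell(f;C,D)$ with external factors $g_0$ has Fourier transform
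$$g_0(p_1,p_2)\,g_0(p_3,p_4)\Big(\sum_\sigma e^{iy_\sigma\cdot p}B_\sigma(p)\Big)^\ell,\qquad p=p_1+p_2.$$
Expand the power. Tuples that differ by a permutation give equal terms. Choose the $y_\sigma$ so that $y_{\sigma_1}+\dots+y_{\sigma_\ell}$ determines the tuple up to permutation, and scale them to infinity. Different terms then move infinitely far apart in position space, and their $L^1$ norms add in the limit. ∎

For $v=0$, the integrand of $B_\sigma$ has argument close to $\pi$, so there is no cancellation. This gives the following estimate. Let $U\subset F$ lie within $c_1\mathfrak l$ of $k'_\sigma$. Suppose that, for all $k'\in U$, the point $q-k'$ is within $c_1\Lambda$ of $F$ and within $c_1\mathfrak l$ of $k_\sigma$. Then
$$|B_\sigma(q)|\gtrsim|U|.\tag{VI.2}$$
Indeed, the integrand has size $\Lambda^{-2}$ on a set of volume $\gtrsim\Lambda^2|U|$. The same bound holds if we insert a nonnegative factor that equals one above $U$.

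**Proof of the lower bound in Theorem II.3:** By Remark I.3.ii there is a $q$ with $|E(q,c_2\Lambda)|\gtrsim A(\Lambda)$. Cut $F$ into arcs of length about $c_2\mathfrak l$. Among those that meet $E(q,c_2\Lambda)$, select a $4\mathfrak l$–separated collection that contains a fixed fraction of this set.

In each selected arc choose $k'_\sigma\in E(q,c_2\Lambda)$, and let $k_\sigma$ be the point of $F$ nearest to $q-k'_\sigma$. For $v=0$, (VI.2) gives $\sum_\sigma|B_\sigma(q)|\gtrsim A(\Lambda)$. Apply Lemma VI.1 and (VI.1), with $g_0$ of kind (a) and $q\in Q_0$. ∎

### Points of maximal contact

The lower bounds in Theorem II.4.iv follow from Theorem II.3 and Remark I.3.iii. For the other parts we choose $v$ at random.

Let $\mu$ be a family of order $n$ with sum $q_*$. Use the coordinates of §IV, with $V\perp T$. For $\Lambda\le\varepsilon\le\mathfrak l$, let $\mathcal S_\mu(\varepsilon)$ be the test system
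$$k_\sigma=k_\mu+tT+\varphi(t)V,\qquad k'_\sigma=k'_\mu-tT+\psi(-t)V,\qquad t\in4\mathfrak l\,\mathbb Z,\quad0\le t\le c_3\varepsilon^{1/n}.$$
Cut the arc of length $c_3\mathfrak l$ around $k'_\sigma$ into $N_\sigma=\lceil1+\mathfrak lt^{n-1}/\Lambda\rceil$ equal arcs $J$. Comparison with an integral gives
$$\sum_{\sigma\in\mathcal S_\mu(\varepsilon)}\Big(\sum_{J\text{ of }\sigma}|J|^2\Big)^{1/2}\asymp\sum_\sigma\mathfrak l\,N_\sigma^{-1/2}\gtrsim\gamma(\varepsilon).\tag{VI.3}$$

Let $\Gamma_J$ be the translate of $F$ by the midpoint of $J$. Near $q_*$ it is a graph over the $x$–axis, of height
$$O\big(c_3\varepsilon+c_3\varepsilon^{1/n}|x|+x^2\big).\tag{VI.4}$$
Say that $q$ *meets* $J$ if $q$ is within $c_2\Lambda$ of $\Gamma_J$ and within $c_2\mathfrak l$ of $q_*$. As $k'$ runs through $J$, the value $e(q-k')$ then changes by
$$O\big(|J|(t^{n-1}+\mathfrak l)\big)=O(c_3\Lambda).$$
So (VI.2) applies to $U=J$ whenever $q$ meets $J$.

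Choose smooth functions $0\le b_J\le1$ with disjoint supports in the $j^{\rm th}$ neighbourhood. We require $b_J=0$ unless the momentum projects into $J$, and $b_J=1$ on the part of ${\rm supp}\,\alpha'_{k'_\sigma}$ above the middle half of $J$. With independent random signs $\epsilon_J$, set
$$b=\tfrac13\sum_J\epsilon_Jb_J,\qquad\check v=(ik_0-e)\frac b{1+b}.$$
Then $|\check v|\le\frac12|ik_0-e|$. So the sectorized kernel with Fourier transform $\chi_s\check v\chi_{s'}$ is an admissible $v$.

On the supports of the $\alpha'$ we now have $D=(1+b)/(ik_0-e)$. Hence
$$B_\sigma=B^0_\sigma+\sum_{J\text{ of }\sigma}\epsilon_JB_J,\qquad|B_J(q)|\gtrsim|J|\ \text{ if $q$ meets $J$},\tag{VI.5}$$
where $B_\sigma^0$ and $B_J$ do not depend on the signs.

Symmetrization, Khintchine's inequality and Minkowski's inequality give the classical cotype two estimate for $L^1$,
$$\mathbb E\Big\|h_0+\sum_J\epsilon_Jh_J\Big\|_*\gtrsim\Big(\sum_J\|h_J\|_*^2\Big)^{1/2}.\tag{VI.6}$$
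Applied twice, it gives the same estimate for the coefficients of $\epsilon_J\epsilon_{J'}$ in an expression that is affine in each of two independent sets of signs.

**Proof of the lower bounds in Theorem II.4.i–iii:** In each case we average Lemma VI.1 over the signs.

i) Use $\mathcal S_\mu(\mathfrak l)$, and $g_0$ of kind (a) with $Q_0$ centered at $q_*$ and long side parallel to $V$. By (VI.4), each $J$ is met by a point of $Q_0$. So (VI.1) and (VI.5) give $\|B_J\|_*\gtrsim|J|$. Now (VI.6) and (VI.3) give $K_1\gtrsim\gamma(\mathfrak l)$.

ii) Let $\mu\ne\mu'$ be two families of order $n$ with the same sum $q_*$. Let $\sigma_0$ be a pair with sum $q_*$ and nonparallel tangents. Use $\mathcal S_\mu(\mathfrak l)\cup\mathcal S_{\mu'}(\mathfrak l)\cup\{\sigma_0\}$ and $g_0=g_{\sigma_0}$. Then $Q_0$ contains the disk of radius $c_2\mathfrak l$ around $q_*$.

By (VI.4) and transversality, any two curves $\Gamma_J$, $\Gamma_{J'}$ from the two families cross in this disk. Hence $\|B_JB_{J'}\|_*\gtrsim|J||J'|$. Applying (VI.6) twice, and then (VI.3), gives $K_2\gtrsim\gamma(\mathfrak l)^2$.

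iii) Let $\mu\ne\mu'$ be two families of order $n$ with the same sum $q_*$. Use $\mathcal S_\mu(\Lambda)\cup\mathcal S_{\mu'}(\mathfrak l_*)$, but include in $b$ only the arcs of the second system. Take $g_0$ of kind (a), such that $Q_0$ contains the segment
$$\mathcal I=\{q_*+xT\mid|x|\le c_2\mathfrak l_*\},$$
where $T$ is the tangent of $\mu$.

We have $\Lambda^{1/n}\mathfrak l_*\le\Lambda$ and $\mathfrak l_*^2\lesssim\Lambda$. So (VI.4) shows that every point of $\mathcal I$ meets every arc of $\mathcal S_\mu(\Lambda)$. By (VI.2), $|B_\sigma|\gtrsim\mathfrak l$ on $\mathcal I$ for each of the $\gtrsim\Lambda^{1/n}/\mathfrak l$ members of $\mathcal S_\mu(\Lambda)$.

Each curve $\Gamma_J$ of the second system crosses $\mathcal I$, again by (VI.4) and transversality. Therefore
$$\|B_JB_{\sigma_2}\cdots B_{\sigma_\ell}\|_*\gtrsim|J|\,\mathfrak l^{\ell-1}\qquad\text{for }\sigma_2,\dots,\sigma_\ell\in\mathcal S_\mu(\Lambda).$$
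In Lemma VI.1 keep only the terms with $\sigma_1\in\mathcal S_{\mu'}(\mathfrak l_*)$ and $\sigma_2,\dots,\sigma_\ell\in\mathcal S_\mu(\Lambda)$. Then (VI.6) and (VI.3) give $K_\ell\gtrsim\gamma(\mathfrak l_*)\Lambda^{(\ell-1)/n}$. ∎

## Appendix A: Exceptional Fermi Curves

Let $h$ be a smooth function with $h(\vartheta+\pi)=-h(\vartheta)$. For small $\varepsilon$, let $F$ be the convex curve with support function $1+\varepsilon h$, and let $e$ be any smooth defining function of $F$.

Consider the point $k$ with outer normal $\mathbf n=(\cos\vartheta,\sin\vartheta)$. The radii of curvature at $k$ and $a(k)$ are $1\pm\varepsilon(h''+h)(\vartheta)$. Hence $m(k)-2$ is the order of vanishing of $h''+h$ at $\vartheta$. Moreover
$$k+a(k)=2\varepsilon\big(h\,\mathbf n+h'\,\mathbf n^\perp\big).$$

**Example A.1** For $h=\cos3\vartheta$ we get $n=3$. The three antipodal pairs of order three have different sums, so $F$ is not exceptional.

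**Example A.2** Let $3\le n\le r$, and choose distinct $\vartheta_1,\vartheta_2,\vartheta_3\in(0,\pi)$. Choose $h$ equal to $(\vartheta-\vartheta_i)^n$ near $\vartheta_i$ for $i=1,2$, and with a simple zero at $\vartheta_3$. Then $h''+h$ vanishes to order exactly $n-2$ at $\vartheta_1$ and $\vartheta_2$, and has no other zeros nearby.

Add to $h$ a small combination of $\cos3\vartheta$ and $\sin3\vartheta$, multiplied by a $\pi$–periodic cutoff. The cutoff vanishes near $\vartheta_1,\vartheta_2$ and equals one outside the neighbourhoods just mentioned. By Sard's theorem the combination can be chosen so that, modulo $\pi$, all other zeros of $h''+h$ are simple.

Then $F$ is strongly asymmetric of degree $n$. It is exceptional, with $k+a(k)=0$ at both $\vartheta_1$ and $\vartheta_2$.

The radial function of $F$ is $1+\varepsilon h+O(\varepsilon^2)$ in $C^1$. So $F$ and $-F$ cross transversally near the direction $\vartheta_3$. Thus $0$ is also a sum of two points of $F$ with nonparallel tangents, as required in Theorem II.4.ii.

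## Notation

| Symbol | Description | Reference |
|---|---|---|
| $\Lambda,\ \lambda$ | $M^{-j}$ and $M^{-j/n}$ | §I, §IV |
| $m(k),\ n$ | order of contact and its maximum | Definition I.1 |
| $E(q,\varepsilon),\ A(\varepsilon)$ | near intersection of $F$ and $q-F$, and its maximal length | Definition I.2 |
| $K_\ell$ | best constant in the ladder bound | Definition II.2 |
| $\gamma,\ \mathfrak l_*,\ \mathcal J$ | factors in the optimal bounds | before Theorem II.4 |
| $Q,\ E(q),\ E_0$ | range of the total momentum and of the soft momenta | §III |
| $\theta(k),\ w(k)$ | crossing angle and weight of a bubble | Definition III.1 |
| $\mathcal L(k)$ | linearization of $k+F$ in $Q$ | after (III.2) |
| $Z$ | best constant for part of a ladder | before Proposition III.3 |
| $F_\mu,\ G_x$ | arcs and local defining function of a family | §IV |
| $W_\mu,\ \Delta_m,\ P_m$ | length of $E(q)\cap F_\mu$ and its bounds | before Proposition IV.2 |
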